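\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Multiplier ideal sheaves and an elementary estimate for the K\"ahler-Ricci flow on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sano's theorem that, on toric Fano manifolds with large symmetry, the soliton vector field determines the support of the multiplier ideal subschemes of the K\"ahler-Ricci flow. The tools are the Legendre transform, the inequality $\log s\le s-1$ and one application of the maximum principle. We use neither Perelman's estimates nor the convergence of the flow. The proof works on every toric Fano manifold and identifies the sheaves themselves.
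\end{abstract}

\section{Introduction}
Nadel \cite{nadel} showed that the failure of the continuity method on a Fano manifold produces a multiplier ideal sheaf. Phong-Sesum-Sturm \cite{pss} and Rubinstein \cite{rubinstein} obtained such sheaves from the K\"ahler-Ricci flow. Developing an idea from the appendix of \cite{futaki-sano}, Sano \cite{sano} determined the support of Rubinstein's sheaves on a class of toric Fano manifolds. Our aim is to prove his theorem directly from the equation of the flow.

We begin with the flow and its sheaves. Let $X$ be an $n$-dimensional Fano manifold. As in \cite{sano}, all K\"ahler forms are taken in $c_1(X)$. Given a K\"ahler form $\omega_0$, choose a Ricci potential $h_0$, so that $\Ric(\omega_0)-\omega_0=\ddb h_0$. The normalized K\"ahler-Ricci flow $\partial_t\omega_t=-\Ric(\omega_t)+\omega_t$ is then given by $\omega_t=\omega_0+\ddb\varphi_t$, where
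\begin{equation}\label{eq:flow}
	\frac{\partial\varphi_t}{\partial t}=\log\frac{\omega_t^n}{\omega_0^n}+\varphi_t-h_0,
	\qquad \varphi_0\equiv c_0 .
\end{equation}
By Cao \cite{cao}, this equation has a unique smooth solution on $[0,\infty)\times X$. The constant $c_0$ contributes only the term $c_0e^t$, so it has no effect on $\varphi_t-\sup\varphi_t$.

For an almost plurisubharmonic function $\psi$, the multiplier ideal sheaf $\mathcal I(\psi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\psi}$ is locally integrable. It is unchanged when a bounded function is added to $\psi$. We call the subscheme it defines an MIS. The next result explains the interest of these sheaves, although we shall not use it.

\begin{theorem}[Rubinstein, \cite{rubinstein}]
Suppose that $X$ has no K\"ahler-Einstein metric, and let $\gamma\in(n/(n+1),1)$. Then, along some sequence $t_j\to\infty$, the functions $\varphi_{t_j}-\sup\varphi_{t_j}$ converge in $L^1$ to an almost plurisubharmonic function $\varphi_\infty$ such that $\mathcal I(\gamma\varphi_\infty)$ is neither $0$ nor $\mathcal O_X$.
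\end{theorem}

Following \cite{sano}, for such a limit $\varphi_\infty$ and any $\gamma>0$ we call the subscheme defined by $\mathcal I(\gamma\varphi_\infty)$ the \textbf{KRF-MIS} of exponent $\gamma$.

Now let $X$ be toric, with torus $T_\C=(\C^*)^n$ and compact torus $T_\R$. Let $P\subset N_\R\simeq\R^n$ be its Fano polytope, and let
\[
	P^*=\{y\in M_\R\mid \langle y,q\rangle\le1 \mbox{ for all } q\in P\}
\]
be the moment polytope in the dual space $M_\R$. Let $\mathcal W(X)$ be the finite group of lattice automorphisms of $P$, and let $G$ be the compact group generated by $T_\R$ and $\mathcal W(X)$. The class $\mathcal W_1$ consists of those $X$ for which the fixed space of $\mathcal W(X)$ in $N_\R$ is a line.

By Wang-Zhu \cite{wang-zhu}, $X$ carries a K\"ahler-Ricci soliton, that is, a solution of $\Ric(\omega_{KRS})-\omega_{KRS}=\mathcal L_{v_{KRS}}\omega_{KRS}$ with $v_{KRS}$ holomorphic. Put $\sigma_t=\exp(tv_{KRS})$, and for a K\"ahler form $\omega$ define $\psi_t$ by
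\[
	(\sigma_t^{-1})^*\omega=\omega+\ddb\psi_t,\qquad \sup\psi_t=0 .
\]

\begin{theorem}[Sano, {\cite[Theorem 1.3]{sano}}]\label{thm:sano}
Let $X\in\mathcal W_1$ have no K\"ahler-Einstein metric, and assume that $\mathfrak{Im}(v_{KRS})$ generates a one-parameter subgroup of $G$. Let $\omega_0$ and $\omega$ be $G$-invariant. Then for each $\gamma\in(0,1)$ the KRF-MIS of exponent $\gamma$ has the same support as the MIS defined by $\mathcal I(\gamma\psi_\infty)$, where $\psi_\infty$ is an $L^1$-limit of $\psi_t$ as $t\to\infty$.
\end{theorem}

The identity component of $G$ is $T_\R$, so Theorem \ref{thm:sano} is a special case of what we prove.

\begin{theorem}\label{thm:main}
Let $X$ be any toric Fano manifold, and assume that $\mathfrak{Im}(v_{KRS})$ generates a one-parameter subgroup of $T_\R$. Let $\omega_0$ and $\omega$ be $T_\R$-invariant K\"ahler forms.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $|\varphi_t-\sup\varphi_t-\psi_t|\le C$ on $X$ for all $t\ge0$.
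\item[(ii)] Let $\varphi_\infty$ and $\psi_\infty$ be $L^1$-limits of $\varphi_t-\sup\varphi_t$ and of $\psi_t$ along any two sequences of times tending to infinity. Then $\mathcal I(\gamma\varphi_\infty)=\mathcal I(\gamma\psi_\infty)$ for all $\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The removal of the hypothesis $X\in\mathcal W_1$ was anticipated in \cite{sano} and \cite{futaki-sano-survey}. Statement (i) can also be deduced by combining Zhu's convergence theorem \cite{zhu} with the exponential convergence theorem of Phong-Song-Sturm-Weinkove \cite[Theorem 3]{pssw}. What we claim as new is the proof.
\end{remark}

Let us compare the methods. The proof in \cite{sano} starts from the smooth convergence of the flow modulo automorphisms \cite{tian-zhu07,zhu}, which rests on Perelman's estimates \cite{sesum-tian} and on higher order estimates. It uses the symmetry to keep the automorphisms in one direction, and then compares complex singularity exponents face by face. The route through \cite{pssw} needs the same analysis, and an exponential decay estimate in addition. Berman-Berndtsson \cite{bb} proved weak convergence of the toric flow by variational methods, and Huang-Zhu \cite{huang-zhu} recently proved smooth convergence for a more general toric flow. When $v_{KRS}\ne0$, these two theorems hold modulo unspecified automorphisms, and the sheaves depend on exactly this missing information. Klemyatin \cite{klemyatin} avoids Perelman's estimates, but his convergence theorem concerns the K\"ahler-Einstein case.

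Our proof uses Cao's existence theorem, the usual description of toric metrics by convex functions, and the barycenter condition (\ref{eq:bary}) satisfied by $v_{KRS}$. The main observation is Lemma \ref{lem:monotone}: the integral of the Legendre transform against the soliton density stays monotone when the density is multiplied by \textit{any} nonnegative affine function. This one family of inequalities bounds the potential from below and rules out any drift away from $\sigma_t$. To our knowledge it has not been used before.

The other ingredients have precedents. For a constant weight, Lemma \ref{lem:monotone} is the known monotonicity of the modified Ding functional, written in the toric form of \cite{bb}. Lemma \ref{lem:super} is the soliton version of a standard use of Jensen's inequality (see \cite[Proposition 2.1]{klemyatin}). Replacing $\log s$ by $s-1$ amounts to comparing the flow with the inverse Monge-Amp\`ere flow of \cite{cht}. Lam \cite{lam} uses this comparison, together with Perelman's estimates, to bound the distance between the two flows. Improving a weak lower bound by means of a barrier is an idea from the smoothing theory of Guedj-Zeriahi \cite{gz} and Di Nezza-Lu \cite{dnl}. Here the barrier is explicit.

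Section \ref{sec:estimate} contains the whole proof of Theorem \ref{thm:main}. The rest of the paper applies it: in Section \ref{sec:exponent} we read off the complex singularity exponents, and in Section \ref{sec:example} we work out three examples.

\section{A uniform estimate for the K\"ahler-Ricci flow on toric Fano manifolds}\label{sec:estimate}
We first recall the toric notation. Write the coordinates of $T_\C$ as $z_i=\exp(\frac12x_i+\sqrt{-1}\theta_i)$, and regard $T_\R$-invariant functions as functions of $x\in N_\R$. Let
\[
	H(x):=\max_{y\in P^*}\langle y,x\rangle .
\]
Since $0$ is an interior point of $P^*$, the function $H$ is comparable to $|x|$. On the open orbit, every $T_\R$-invariant K\"ahler form in $c_1(X)$ equals $\ddb u$ for a smooth function $u$ on $N_\R$ with $D^2u>0$ and the following standard properties (see \cite[Section 2]{zhu}).
\begin{enumerate}
\item[(a)] $u-H$ is bounded, and $\nabla u$ is a diffeomorphism from $N_\R$ onto the interior of $P^*$.
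\item[(b)] $-u-\log\det D^2u$ extends smoothly to $X$ as a Ricci potential. In particular it is bounded.
\end{enumerate}

By the assumption of Theorem \ref{thm:main}, $v_{KRS}=\sum\beta_iz_i\,\partial/\partial z_i$ for some $\beta\in N_\R$. As in \cite{sano}, $\sigma_t$ is the flow of the real part of this field, so it acts by $x\mapsto x+t\beta$. Let $g$ be the probability density on $P^*$ proportional to $e^{\langle y,\beta\rangle}$. The only property of the soliton vector field that we need is the vanishing of the modified Futaki invariant \cite{tian-zhu02,wang-zhu}, which reads
\begin{equation}\label{eq:bary}
	\int_{P^*}y\,g(y)\,dy=0 .
\end{equation}
(For an invariant soliton with potential $u$, the soliton equation says that $g(\nabla u)\det D^2u$ is a multiple of $e^{-u}$. Multiplying by $\nabla u$ and integrating gives (\ref{eq:bary}).)

Take $c_0=0$, and choose the potential $u_0$ of $\omega_0$ so that $h_0=-u_0-\log\det D^2u_0$. By uniqueness $\varphi_t$ is $T_\R$-invariant, and $u_t:=u_0+\varphi_t$ solves
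\begin{equation}\label{eq:real}
	\dot u_t=\log\det D^2u_t+u_t ,
\end{equation}
where the dot means $\partial/\partial t$. We pull back by $\sigma_t$ and normalize:
\[
	w_t(x):=u_t(x+t\beta)+\log\int_{N_\R}e^{-u_t}dx,
	\qquad
	m_t:=g(\nabla w_t)\det D^2w_t .
\]
Then $w_t$ satisfies (a), and both $e^{-w_t}$ and $m_t$ are probability densities on $N_\R$. Since $\varphi_t$ is smooth on $[0,\infty)\times X$ and $\nabla u_t$ is bounded, $w_t-H$ and $\dot w_t$ are bounded on $[0,\tau]\times N_\R$ for each finite $\tau$. This justifies the differentiations under the integral sign below. The letter $C$ denotes constants that depend only on $X$, $\omega_0$ and $\omega$.

\begin{proposition}\label{prop:estimate}
$|w_t-H|\le C$ on $N_\R$ for all $t\ge0$.
\end{proposition}

We prepare three lemmas. The first contains all that we use of the equation (\ref{eq:real}).

\begin{lemma}\label{lem:super}
$\dot w_t\ge\log m_t+w_t$.
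\end{lemma}
\begin{proof}
By (\ref{eq:real}), the function $\dot w_t-\log\det D^2w_t-w_t-\langle\nabla w_t,\beta\rangle$ depends only on $t$. Hence $\dot w_t=\log(m_te^{w_t})+r_t$ for a number $r_t$. Differentiating $\int e^{-w_t}dx=1$ and using $\log s\le s-1$, we get
\[
	0=\int_{N_\R}\dot w_t\,e^{-w_t}dx\le\int_{N_\R}(m_t-e^{-w_t})\,dx+r_t=r_t. \qedhere
\]
\end{proof}

Let $w_t^*(y):=\sup_x(\langle y,x\rangle-w_t(x))$ be the Legendre transform. For each $t$ it is bounded on $P^*$, by (a).

\begin{lemma}\label{lem:monotone}
If $\ell$ is an affine function with $\ell\ge0$ on $P^*$, then $\int_{P^*}w_t^*\,\ell\,g\,dy$ is nonincreasing in $t$.
\end{lemma}
\begin{proof}
Under the substitution $y=\nabla w_t(x)$ we have $\partial_tw_t^*(y)=-\dot w_t(x)$ and $g\,dy=m_t\,dx$. Lemma \ref{lem:super} gives
\[
	-\dot w_t\le\log\frac{e^{-w_t}}{m_t}\le\frac{e^{-w_t}}{m_t}-1 .
\]
As $\ell\ge0$, it follows that
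\[
	\frac{d}{dt}\int_{P^*}w_t^*\,\ell\,g\,dy
	\le\int_{N_\R}\ell(\nabla w_t)\,e^{-w_t}dx-\int_{P^*}\ell\,g\,dy .
\]
The first integral on the right equals $\ell(0)$, because $\int\nabla w_t\,e^{-w_t}dx=-\int\nabla(e^{-w_t})\,dx=0$. The second equals $\ell(0)$ by (\ref{eq:bary}).
\end{proof}

\begin{lemma}\label{lem:rough}
There is a constant $\kappa>0$ such that $2\kappa H-C\le w_t\le H+C$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Fix $x\ne0$ and put $\ell(y):=1+\langle y,x\rangle/H(-x)$. Then $\ell\ge0$ on $P^*$, and $\ell g$ is a probability density by (\ref{eq:bary}). Integrate the inequality $w_t(x)\ge\langle y,x\rangle-w_t^*(y)$ against $\ell g\,dy$. By (\ref{eq:bary}) and Lemma \ref{lem:monotone},
\[
	w_t(x)\ge\frac{1}{H(-x)}\int_{P^*}\langle y,x\rangle^2g\,dy-\sup_{P^*}w_0^* .
\]
The first term on the right is a positive continuous function of $x\neq0$, positively homogeneous of degree one. So it is at least $2\kappa H(x)$ for some $\kappa>0$. This proves the lower bound, which extends to $x=0$ by continuity.

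Since $\nabla w_t$ takes its values in $P^*$,
\[
	w_t(0)-H(-x)\le w_t(x)\le w_t(0)+H(x),
\]
and it remains to bound $w_t(0)$ from above. If $w_{t_j}(0)\to+\infty$, then $e^{-w_{t_j}}\to0$ pointwise, with the integrable majorant $e^{C-2\kappa H}$. This contradicts $\int e^{-w_{t_j}}dx=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
We have to prove $w_t\ge H-C$. Put $b(x):=\kappa^{-1}u_0(\kappa x)$. By (a) and (b),
\begin{equation}\label{eq:barrier}
	|b-H|\le C,\qquad \log\det D^2b\ge-\kappa H-C .
\end{equation}
Fix $\lambda\in[\frac12,1)$ and $\tau>0$. The constants below do not depend on them. Since $\lambda<1$, the function $w_t-\lambda b$ tends to $+\infty$ as $|x|\to\infty$, uniformly for $t\in[0,\tau]$. So it attains its minimum over $[0,\tau]\times N_\R$ at some point $(t_0,x_0)$.

If $t_0=0$, the minimum is at least $-C$ by (a) and (\ref{eq:barrier}). If $t_0>0$, then at $(t_0,x_0)$ we have $\dot w_t\le0$ and $D^2w_t\ge\frac12D^2b$. As $g$ has a positive lower bound on $P^*$, Lemma \ref{lem:super}, (\ref{eq:barrier}) and Lemma \ref{lem:rough} give, at this point,
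\[
	0\ \ge\ \log\det D^2b+w_t-C\ \ge\ -\kappa H+2\kappa H-C .
\]
Thus $H(x_0)\le C$, and hence $b(x_0)\le C$. Since $w_t\ge-C$ by Lemma \ref{lem:rough}, the minimum is again at least $-C$.

Therefore $w_t\ge\lambda b-C$ on $[0,\tau]\times N_\R$. Letting $\lambda\to1$ and $\tau\to\infty$, we obtain $w_t\ge b-C\ge H-C$.
\end{proof}

Let $F$ be the face of $P^*$ on which $\langle\,\cdot\,,\beta\rangle$ is smallest (so $F=P^*$ if $\beta=0$), and put
\[
	H_F(x):=\max_{y\in F}\langle y,x\rangle .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $H_t(x):=H(x-t\beta)-tH(-\beta)$. Then $H_t\le H$ by the subadditivity of $H$, with equality at $x=0$. So $\sup(H_t-H)=0$.

Let $u$ be a potential of $\omega$ as in (a). Up to additive functions of $t$, we have on the open orbit
\[
	\varphi_t(x)=w_t(x-t\beta)-u_0(x),\qquad \psi_t(x)=u(x-t\beta)-u(x).
\]
By Proposition \ref{prop:estimate} and (a), both right-hand sides are within $C$ of $H(x-t\beta)-H(x)$. Subtracting the suprema, we find
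\begin{equation}\label{eq:compare}
	|\varphi_t-\sup\varphi_t-(H_t-H)|\le C,\qquad |\psi_t-(H_t-H)|\le C .
\end{equation}
The open orbit is dense, so (i) follows.

Next, with $p$ running over the vertices of $P^*$,
\[
	H_t(x)=\max_p\Bigl\{\langle p,x\rangle-t\bigl(H(-\beta)+\langle p,\beta\rangle\bigr)\Bigr\}.
\]
The number $H(-\beta)+\langle p,\beta\rangle$ is zero for $p\in F$ and positive otherwise. Hence $H_t\to H_F$ pointwise as $t\to\infty$. Passing to subsequences that converge almost everywhere, we deduce from (\ref{eq:compare}) that
\begin{equation}\label{eq:limit}
	|\varphi_\infty-(H_F-H)|\le C,\qquad|\psi_\infty-(H_F-H)|\le C
\end{equation}
almost everywhere on $X$. Thus $\varphi_\infty-\psi_\infty$ is essentially bounded, which proves (ii).
\end{proof}

This also completes the proof of Theorem \ref{thm:sano}.

\section{Complex singularity exponents of the limit}\label{sec:exponent}
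By (\ref{eq:limit}), the KRF-MIS depends only on $\gamma$ and the face $F$. In particular it is independent of the invariant initial metric and of the sequence of times. A face of $P^*$ plays a similar role for the continuity method in the work of Li \cite{li}.

The complex singularity exponent $c_{\{p\}}(\varphi_\infty)$ of Demailly-Koll\'ar \cite{dk} is the supremum of those $\gamma$ for which $e^{-\gamma\varphi_\infty}$ is integrable near $p\in X$. It is infinite on the open orbit. The other orbits $O_\delta$ correspond to the proper faces $\delta$ of $P$. Since $H_F\le H=1$ on $\partial P$, the number
\[
	d_\delta:=1-\min_{x\in\delta}H_F(x)
\]
is nonnegative. The next statement recovers the formula of \cite[Theorem 3.1]{sano}. It is an instance of the integrability criterion of Howald \cite{howald} and Guenancia \cite{guenancia}, and we include the short verification.

\begin{corollary}\label{cor:exponent}
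In the situation of Theorem \ref{thm:main}, $c_{\{p\}}(\varphi_\infty)=1/d_\delta\in(0,\infty]$ for $p\in O_\delta$. The support of the KRF-MIS of exponent $\gamma$ is the union of the orbits $O_\delta$ with $\gamma d_\delta\ge1$.
\end{corollary}
\begin{proof}
Let $q^{(1)},\dots,q^{(k)}$ be the vertices of $\delta$. Extend them to the vertices $q^{(1)},\dots,q^{(n)}$ of a facet of $P$, and write $x=\sum s_iq^{(i)}$. The corresponding chart of $X$ has coordinates $\zeta_i$ with $s_i=-\log|\zeta_i|^2$, and at $p$ exactly $\zeta_1,\dots,\zeta_k$ vanish. Near $p$ the variables $s_{k+1},\dots,s_n$ are bounded, and the volume form is comparable to $e^{-s_1-\dots-s_k}ds\,d\theta$.

The function $H_F-H$ is Lipschitz, so dropping the bounded variables changes it by a bounded amount. By (\ref{eq:limit}), $e^{-\gamma\varphi_\infty}$ is therefore integrable near $p$ if and only if $\int_{(R,\infty)^k}e^{-f}ds<\infty$ for some $R>0$, where
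\[
	f(s):=(1-\gamma)\sum_{i\le k}s_i+\gamma H_F\Bigl(\sum_{i\le k}s_iq^{(i)}\Bigr).
\]
This function is Lipschitz and positively homogeneous of degree one, and its minimum on the simplex $\{s_i\ge0,\ \sum s_i=1\}$ is $1-\gamma d_\delta$. If the minimum is positive, the integral converges. Otherwise $f\le0$ along a ray in $[0,\infty)^k$. Then $f$ is bounded above on the union of the translates of this ray by the points of $(R,R+1)^k$. That set has infinite measure, so the integral diverges.
\end{proof}

\section{Examples}\label{sec:example}
By (\ref{eq:bary}), $\beta$ is the unique minimum point of the strictly convex function $\xi\mapsto\int_{P^*}e^{\langle y,\xi\rangle}dy$. Hence $\beta$ is fixed by $\mathcal W(X)$, and $\int_{P^*}\langle y,\beta\rangle\,dy<0$ whenever $\int_{P^*}y\,dy\ne0$. This determines $F$ in the first two examples, which are those of \cite[Section 4.1]{sano}.

\begin{example}\label{ex:one}
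Let $X_1$ be the blow up of $\mathbb{CP}^2$ at one point. The KRF-MIS is empty for $\gamma<\frac12$, and its support is the exceptional curve for $\gamma\ge\frac12$.
\end{example}
\begin{proof}
The vertices of $P$ are $(-1,0)$, $(0,-1)$, $(1,1)$ and $(-1,-1)$, and the last one gives the exceptional curve. The polytope $P^*$ is the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$, whose barycenter is $0$, with the corner $y_1+y_2<-1$ removed. So $\beta$ is a negative multiple of $(1,1)$, and $H_F(x)=\max(2x_1-x_2,\,2x_2-x_1)$. We find $d_\delta=2$ if $(-1,-1)\in\delta$, and $d_\delta=0$ otherwise. Now apply Corollary \ref{cor:exponent}.
\end{proof}

\begin{example}\label{ex:two}
Let $X_2$ be the blow up of $\mathbb{CP}^2$ at two points, with exceptional curves $E_1$, $E_2$, and let $E_0$ be the third $(-1)$-curve. The support of the KRF-MIS is empty for $\gamma<\frac13$, is $E_0$ for $\frac13\le\gamma<\frac12$, and is $E_0\cup E_1\cup E_2$ for $\gamma\ge\frac12$.
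\end{example}
\begin{proof}
The vertices of $P$ are $(1,1)$, $(1,0)$, $(0,1)$, which give $E_0$, $E_1$, $E_2$, together with $(-1,0)$ and $(0,-1)$. The polytope $P^*$ is $[-1,1]^2$ with the corner $y_1+y_2>1$ removed. So $\beta$ is a positive multiple of $(1,1)$, and $H_F(x)=-x_1-x_2$. At the five vertices, $d_\delta$ equals $3,2,2,0,0$ respectively. On an edge it is the larger of the values at the two ends, because $H_F$ is linear.
\end{proof}

The last example is not in $\mathcal W_1$, since the fixed space of its Weyl group is a plane.

\begin{example}
On $X_1\times X_2$, start the flow at any $T_\R$-invariant metric, which need not be a product. The support of the KRF-MIS of exponent $\gamma$ is $(V_1\times X_2)\cup(X_1\times V_2)$, where $V_1$ and $V_2$ are the supports found in Examples \ref{ex:one} and \ref{ex:two}.
\end{example}
\begin{proof}
The polytope $P^*$, the density $g$ and the face $F$ are products. Hence $H_F-H$ is the sum of the corresponding functions on the two factors, and the claim follows from (\ref{eq:limit}) and Fubini's theorem.
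\end{proof}

\end{document}
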